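\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=25mm,vmargin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathsf E}
\newcommand{\K}{\mathsf K}
\newcommand{\Sm}{\mathsf S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Cap}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Two-term asymptotics for Widom factors of Chebotarev sets}
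\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Widom factors of a Chebotarev set with $m$ endpoints satisfy $|\cW_n-2|\leq C(m-2)/n$ with an absolute constant $C$, and that this order is optimal in both $m$ and $n$. For a fixed set we also identify the term of order $1/n$. It is quasi-periodic in $n$, and each branch point contributes the value of an extremal problem for entire functions. The results cover all connected polynomial preimages of an interval. They extend and sharpen the theorem of Christiansen, Eichinger and Rubin on star graphs, and give a quantitative form of their conjecture on Shabat polynomials. We also find Chebotarev sets with a Widom factor larger than $4$.
\end{abstract}

\maketitle

{\bf Keywords} Chebyshev polynomials, Widom factors, Chebotarev sets, $S$-property

\medskip

{\bf Mathematics Subject Classification} 41A50, 30C10, 30E15, 30C85

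\section{Introduction}

For an infinite compact set $\E\subset\bbC$, there is exactly one monic polynomial of degree $n$ with least supremum norm on $\E$. This is the Chebyshev polynomial $T_n^\E$. Our sets will be continua with connected complement, and we write
\begin{itemize}
\item $\Cap(\E)$ for the logarithmic capacity and $\mu_\E$ for the equilibrium measure,
\item $\Phi$ for the conformal map of $\bbC\setminus\E$ onto $\bbC\setminus\overline\D$ with $\Phi(z)=z/\Cap(\E)+O(1)$ at $\infty$,
\item $G_\E=\log|\Phi|$ for the Green's function, extended by $0$ to $\E$.
\end{itemize}
The size of $T_n^\E$ is measured by the Widom factor
\[
\cW_n(\E):=\frac{\|T_n^\E\|_\E}{\Cap(\E)^n}\geq1 .
\]

A line segment has $\cW_n=2$ for all $n$, and Widom \cite{Widom} expected the limit $2$ for every smooth arc. It is now known that the segment is the only $C^{2+\epsilon}$ arc with this limit \cite{Alpan,CER}. For analytic arcs, the limit was recently computed by Buchecker, Eichinger, Rubin and Wennman \cite{BERW}.

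Further sets with limit $2$ appear once branching is allowed. Christiansen, Eichinger and Rubin \cite[Theorem 2 and Section 4]{CER} proved that the star graphs
\[
\Sm_m=\bigl\{z:z^m\in[0,4]\bigr\}
\]
satisfy
\begin{equation}\label{eq:CER}
\lim_{n\to\infty}\cW_n(\Sm_m)=2,\qquad\text{whereas}\qquad \lim_{m\to\infty}\cW_{2m-1}(\Sm_{2m})=4 .
\end{equation}
They conjectured that the first limit persists for $P^{-1}([-2,2])$ whenever $P$ is a Shabat polynomial, meaning that its critical values lie in $\{-2,2\}$. They also suggested that the underlying reason is Stahl's $S$-property, and further evidence for this is given in \cite{CERZ}. The proof of \eqref{eq:CER} uses rotational symmetry to reach a weighted problem on an interval, and it gives no rate. Here we dispense with symmetry and determine the next term in the asymptotics.

\subsection{A uniform estimate for $\cW_n$}

A \emph{Chebotarev set} is a continuum of least capacity among those containing a given finite set of at least two points. Such a set is a finite tree with the $S$-property, and its endpoints are among the given points \cite{Kuzmina,Stahl}. Every connected polynomial preimage of an interval is a Chebotarev set \cite{Schiefermayr}. This includes the stars and the preimages under Shabat polynomials.

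\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that every Chebotarev set $\E$ with $m$ endpoints satisfies
\[
\bigl|\cW_n(\E)-2\bigr|\leq C\min\Bigl\{1,\frac{m-2}{n}\Bigr\},\qquad n\geq1 .
\]
\end{theorem}

In particular, \cite[Conjecture 1]{CER} holds with error $O(1/n)$. The theorem also locates the lack of uniformity in \eqref{eq:CER}: the Widom factors tend to $2$ as soon as $n/m\to\infty$, however the tree varies with $n$.

\begin{remark}
For $n\leq m$ the theorem only asserts an absolute bound. That bound passes to any continuum $\K$, because $T_n^\K$ is the Chebyshev polynomial of a finite subset of $\K$ \cite{RS}, and the Chebotarev set of this subset has $n$th Widom factor at least $\cW_n(\K)$. Our concern is the range $n>m$.
\end{remark}

\subsection{The contribution of a branch point}

At a vertex of degree $d$, a Chebotarev set looks like the infinite star $\Sigma_d=\{\zeta:\zeta^d\geq0\}$. We parametrise each ray of $\Sigma_d$ by $s=|\zeta|^{d/2}$. Given unimodular numbers $c=(c_j)_{j\in\Z/d\Z}$, define $f_c$ on $\Sigma_d\setminus\{0\}$ by
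\[
f_c=c_je^{-is}+c_{j-1}e^{is}\quad\text{on the ray }\arg\zeta=2\pi j/d .
\]

\begin{definition}\label{def:kappa}
An entire function $f$ is \emph{admissible} for $c$ if
\[
|f(\zeta)|\leq2\exp|\Im\zeta^{d/2}|\quad\text{on }\bbC\qquad\text{and}\qquad\int_{\Sigma_d}|f-f_c|^2\,ds<\infty .
\]
For such $f$ we put
\begin{equation}\label{eq:J}
J_c(f)=\sum_j\Im(c_{j-1}\overline{c_j})-\lim_{R\to\infty}\Re\int_{\Sigma_d\cap\{s<R\}}(f-f_c)\overline{f_c}\,ds ,
\end{equation}
and we set $\kappa_d(c)=\pi^{-1}\inf_fJ_c(f)$.
\end{definition}

We shall see that the limit in \eqref{eq:J} exists, with $J_c(f)\in(-\infty,\infty]$. Clearly $\kappa_d(c)$ depends only on the ratios $c_j/c_{j-1}$, and it is invariant under cyclic shifts.

The edges at a vertex $v$ of $\E$ divide a neighbourhood of $v$ into $d(v)$ sectors, which we number counterclockwise. Let $c_j(v)$ be the limit of $\Phi$ at $v$ within the $j$th sector, and write $c(v)^n=(c_j(v)^n)_j$.

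\begin{theorem}\label{thm:two}
For every Chebotarev set $\E$,
\begin{equation}\label{eq:two}
\cW_n(\E)=2+\frac1n\sum_{v:\,d(v)\geq3}\kappa_{d(v)}\bigl(c(v)^n\bigr)+o\Bigl(\frac1n\Bigr),\qquad n\to\infty .
\end{equation}
The function $(c^v)_v\mapsto\sum_v\kappa_{d(v)}(c^v)$ is finite and continuous on the closure of the group generated by $(c(v))_v$.
\end{theorem}

Thus the coefficient of $1/n$ is quasi-periodic. If $\E=P^{-1}([-2,2])$ for a monic Shabat polynomial of degree $N$, the coefficient has period $N$. Indeed, $P=\Phi^N+\Phi^{-N}$ gives $c_j(v)^N=P(v)/2=\pm1$ for all $j$.

For stars, the sign of $\cW_n-2$ is known from the work of Bergman and Rubin \cite{BR} and of Christiansen and Rubin \cite{CR} on Jacobi weights. To see that our rates are attained, we need a quantitative version.

\begin{theorem}\label{thm:star}
Let $m\geq2$ and $n\geq1$, and let $\lambda$ be the fractional part of $n/m$. Then
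\[
\frac1\pi\int_0^{\pi\lambda}\log(2\sin t)\,dt\;\leq\;\frac nm\log\frac{\cW_n(\Sm_m)}2\;\leq\;\lambda(2\lambda-1)\log2 .
\]
\end{theorem}

The right-hand side is negative for $0<\lambda<1/2$. The left-hand side is positive for $1/2<\lambda<1$, being strictly concave there and zero at both ends. If $m\geq3$ and $l=\lceil m/4\rceil$, then $1/4\leq l/m\leq2/5$. Hence there is an absolute constant $\delta>0$ such that
\[
\cW_n(\Sm_m)\leq2-\delta\frac mn\ \text{ if }n\equiv l,\qquad
\cW_n(\Sm_m)\geq2+\delta\frac mn\ \text{ if }n\equiv-l\pmod m .
\]
So both halves of Theorem \ref{thm:uniform} are optimal up to the value of $C$. The rate $1/n$ is not special to symmetric sets.

\begin{corollary}\label{cor}
Let $\E$ be a Chebotarev set other than a segment, and suppose that the equilibrium measures of its edges are rationally independent. Then the limit points of $n(\cW_n(\E)-2)$ fill a compact interval with $0$ in its interior.
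\end{corollary}

Finally, the second limit in \eqref{eq:CER} is not the worst case.

\begin{theorem}\label{thm:four}
There are a Chebotarev set $\E$ and a degree $n$ with $\cW_n(\E)>4.1$.
\end{theorem}

\subsection{Outline}

Section \ref{sec:flat} introduces a coordinate in which the two sides of each edge are mirror images, together with the dual extremal problem. Theorem \ref{thm:uniform} is proved in Section \ref{sec:uniform}. As in \cite{Widom,BERW}, the trial functions are sums of two boundary values. We damp them at the vertices, as Mi\~na-D\'iaz, Rubin and Wennman \cite{MRW} do at the corners of a curve. The errors are removed by a weighted $\db$-estimate that does not depend on the geometry. It rests on Wolff's lemma from the corona theorem, which is recalled in the appendix.

In Section \ref{sec:two} we rescale at the vertices and prove Theorem \ref{thm:two}. For local scaling limits of Chebyshev polynomials of real sets, see \cite{BE}. The remaining results are proved in Section \ref{sec:star}, and Section \ref{sec:outlook} records what is left open.

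\section{The $S$-property and the dual problem}\label{sec:flat}

Let $\E$ be a Chebotarev set with $m$ endpoints, scaled so that $\Cap(\E)=1$. We use only the following classical description, see \cite[Chapter 1]{Kuzmina} or \cite{Stahl}. The set $\E$ is a finite tree with analytic edges, and
\begin{equation}\label{eq:qd}
\bigl(\Phi'(z)/\Phi(z)\bigr)^2=\prod_v(z-v)^{d(v)-2}.
\end{equation}
Here $v$ runs over the vertices, by which we mean the endpoints ($d=1$) and the branch points ($d\geq3$). There are at most $2m-3$ edges, and $m=2$ only for a segment.

Fix $n$ and define $w=x+iy$ by $\Phi(z)=e^{-iw/n}$, so that
\[
\Phi^n=e^{-iw},\qquad y=nG_\E .
\]
This identifies $\bbC\setminus\E$ with the half-cylinder $\Pi=\{y>0\}/2\pi n\Z$, and $z(w)$ is continuous up to $y=0$. We regard functions of $z$ as periodic functions of $w$. The real points lying over vertices are called \emph{corners}, and the open intervals between them are called \emph{sides}. There are fewer than $4m$ corners per period.

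Each edge comes from two sides per period. By \eqref{eq:qd}, $dw^2$ is holomorphic and non-zero across the edge. The two sides are therefore matched by a reflection $\sigma x=\text{const}-x$, and this is the $S$-property. On the vertical strip through a side we put $\sigma w=\text{const}-w$, with the same constant. The rule $z(w)=z(\sigma w)$ for $y<0$ makes this whole strip a conformal chart around the edge, in which $nG_\E=|\Im w|$.

On $\E$ we use the measure $ds=|dx|=\pi n\,d\mu_\E$ and the function
\[
F=e^{-ix}+e^{-i\sigma x},
\]
which is the sum of the two boundary values of $\Phi^n$. On a side $(x_1,x_2)$ we set
\[
r(x)=\frac{(x-x_1)(x_2-x)}{x_2-x_1},\qquad\rho=\frac1{1+r^2}.
\]
Then $r$ lies between half the distance to the corners and that distance. Moreover, $|r'|\leq1$, and $r^2$ is $C^{1,1}$ on $\R$ with $|(r^2)''|\leq3$. Since $r\circ\sigma=r$, both $r(\Re w)$ and $\rho(\Re w)$ are continuous functions of $z\in\bbC$.

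Let $\cG$ be the set of polynomials in $e^{iw/n}$ with constant term $1$. For $g\in\cG$, define a complex measure $\nu_g$ on $\E$ by
\[
\int_\E T\,d\nu_g=\int_0^{2\pi n}T(x)g(x)e^{ix}\,dx .
\]
Note that $d\nu_1=\overline F\,ds$. If $P=\ell z^n+\cdots$ is a polynomial of degree at most $n$, then $Pe^{iw}$ is bounded and holomorphic on $\Pi$ and tends to $\ell$ as $y\to\infty$. Hence
\begin{equation}\label{eq:lead}
\int_\E P\,d\nu_g=2\pi n\,\ell .
\end{equation}
With $P_n=2T_n^\E/\|T_n^\E\|_\E$, the quantity to be estimated is thus
\begin{equation}\label{eq:Delta}
\Delta_n:=\int_\E\bigl(2-\Re P_n\overline F\bigr)\,ds=2\pi n\Bigl(1-\frac2{\cW_n(\E)}\Bigr).
\end{equation}
The usual duality for best approximation (compare \cite{RS,BERW}) takes the following form, where $\|\cdot\|$ is total variation.

\begin{lemma}\label{lem:dual}
We have $\inf_{g\in\cG}2\|\nu_g\|=4\pi n/\cW_n(\E)=2\pi n-\Delta_n$.
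\end{lemma}

\begin{proof}
Applying \eqref{eq:lead} to $P_n$ gives $2\|\nu_g\|\geq4\pi n/\cW_n$. Conversely, the densities of the $\nu_g$ form an affine subspace of $L^1(ds)$. By the Hahn--Banach theorem there is $T\in L^\infty(ds)$ with $|T|\leq1$ such that $\int T\,d\nu_g$ equals $\inf_\cG\|\nu_g\|$ for every $g$. Then $\int_0^{2\pi n}Te^{ix}e^{ikx/n}dx=0$ for $k\geq1$, so $Te^{ix}$ is the boundary function of a bounded holomorphic function on $\Pi$.

Thus $T$ extends holomorphically to $\bbC\setminus\E$. The extension is bounded near $\E$ and is $O(z^n)$ at infinity, and its boundary values from the two sides of each edge agree almost everywhere. By Morera's theorem and the removability of the vertices, $T$ is a polynomial of degree at most $n$. Now \eqref{eq:lead} gives $|\int T\,d\nu_g|\leq2\pi n/\cW_n$.
\end{proof}

\section{The uniform estimate}\label{sec:uniform}

All constants in this section are absolute. We fix a smooth non-increasing function $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$.

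\subsection{Quadrature along an edge}

We begin with three summation formulas of Abel--Plana type.

\begin{lemma}\label{lem:quad}
Let $t_1<t_2$ belong to $\pi/2+\pi\Z$. Let $\phi$ be holomorphic on the strip $t_1\leq\Re t\leq t_2$, with $|\phi(t)|\leq Me^{j|\Im t|}$. Then
\begin{align}
\int_{t_1}^{t_2}2\phi(t)\cos t\,dt&=\pi\sum(-1)^k\phi(k\pi)+\text{\rm error}&&\text{if }j=1,\label{eq:q1}\\
\int_{t_1}^{t_2}\phi(t)(1+2\cos2t)\,dt&=\pi\sum\phi(k\pi)+\text{\rm error}&&\text{if }j=2,\label{eq:q2}\\
\int_{t_1}^{t_2}2\phi(t)\cos2t\,dt&=-\frac\pi4\sum\phi''(k\pi)+\text{\rm error}&&\text{if }j=2,\label{eq:q3}
\end{align}
where the sums are over $k\pi\in(t_1,t_2)$. Each error has the form $\mathcal R(t_2)-\mathcal R(t_1)$, where
\[
|\mathcal R(t)|\leq C\int_\R|\phi(t+iy)|e^{-(j+2)|y|}\,dy\leq CM .
\]
\end{lemma}

\begin{proof}
Let $N$ be $1/\sin t$, $\cot t$ or $(\cot t)''$, and correspondingly let $N_\pm$ be $\mp2ie^{\pm it}$, $\mp i(1+2e^{\pm2it})$ or $\pm8ie^{\pm2it}$. For $\pm\Im t\geq0$ and away from $\pi\Z$, we have $N-N_\pm=O(e^{-(j+2)|\Im t|})$. Integrate $\phi N$ around the rectangle $t_1\leq\Re t\leq t_2$, $|\Im t|\leq Y$. Subtract the integrals of $\phi N_+$ around its upper half and of $\phi N_-$ around its lower half, which both vanish. As $Y\to\infty$ we get
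\[
2\pi i\sum\operatorname{Res}_{k\pi}(\phi N)=\int_{t_1}^{t_2}\phi\,(N_--N_+)\,dt
\]
up to the integrals of $\phi(N-N_\pm)$ along the two vertical lines. These give the errors.
\end{proof}

In the chart around an edge, use the variable $t=(w-\sigma w)/2$, a real translate of $w$. Then $F=2\gamma\cos t$ with a unimodular constant $\gamma$. Put
\begin{equation}\label{eq:h}
h(t)=\overline\gamma P_n-2\cos t,\qquad \eps_k=-(-1)^k\Re h(k\pi).
\end{equation}
We have $\eps_k\geq0$ because $|P_n|\leq2$ on $\E$, and $|h|\leq4e^{|\Im t|}$ by the Bernstein--Walsh inequality. On the edge,
\[
2-\Re P_n\overline F=-2\cos2t-2\Re h(t)\cos t .
\]
Apply \eqref{eq:q1} to $h$ on the longest interval $[t_1,t_2]$ inside the open edge with ends in $\pi/2+\pi\Z$, if there is one. The rest of the edge has length at most $2\pi$. Summing over the edges, we obtain
\begin{equation}\label{eq:lower}
\Delta_n=\pi\sum_{\text{edges}}\ \sum_{t_1<k\pi<t_2}\eps_k+O(m)\geq-Cm .
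\end{equation}

\subsection{A weighted $\db$-estimate}

We write a smooth $(0,1)$-form on the $z$-plane as $\alpha(w)\,d\overline w$ on $\Pi$, and we set
\[
\|\alpha\|=\sup_\Pi\frac{|\alpha|+|\partial_w\alpha|}{\rho\,e^{y/2}} .
\]

\begin{lemma}\label{lem:dbar}
If $\|\alpha\|<\infty$, then $\db q=\alpha$ has a solution on $\bbC$ with $|q|\leq C\|\alpha\|\rho\,e^{7y/8}$. Consequently,
\begin{equation}\label{eq:pair}
\Bigl|\iint_\Pi\alpha\,g\,e^{iw}\,dx\,dy\Bigr|\leq C\|\alpha\|\int_\E\rho\,d|\nu_g|,\qquad g\in\cG .
\end{equation}
\end{lemma}

\begin{proof}
By Stokes' formula, $2i$ times the double integral equals $\int q\,d\nu_g$. So it suffices to construct $q$.

Let $L\geq10$ be an absolute constant to be chosen, and let $\rho_L=(1+r^2/L^2)^{-1}$. Since $\rho\leq\rho_L\leq L^2\rho$, we may work with $\rho_L$ and assume that
\begin{equation}\label{eq:hyp}
|\alpha|+|\partial_w\alpha|\leq\rho_Le^{y/2}.
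\end{equation}
We shall find a smooth $q$ with $|q|\leq C_L\rho_Le^{7y/8}$ such that $2(\alpha-\db q)$ again satisfies \eqref{eq:hyp}. The lemma then follows by iterating and summing a geometric series. Below, $C$ does not depend on $L$.

We first solve the equation near $\E$. In this step, $\nabla$ and $\Delta$ refer to the variable $z$. The set $D=\{z:y<L\}$ is a Jordan domain containing $\E$. Away from the vertices, $y^2$ and $\log\rho_L$ are locally $C^{1,1}$, also across the edges, and almost everywhere
\[
\Delta(y^2)=2|\nabla y|^2,\qquad|\nabla\log\rho_L|\leq L^{-1}|\nabla y|,\qquad|\Delta\log\rho_L|\leq4L^{-2}|\nabla y|^2 .
\]
The vertices are removable for bounded subharmonic functions, so $2y^2/L^2\pm\log\rho_L$ are subharmonic in $D$. Let $\psi$ be harmonic in $D$ with boundary values $\log\rho_L$. The maximum principle gives $|\psi-\log\rho_L|\leq2$. For a suitable $C_1$, the function $\varphi=C_1y^2+(\psi-\log\rho_L)^2$ is therefore subharmonic, with
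\[
0\leq\varphi\leq CL^2,\qquad\Delta\varphi\geq|\nabla y|^2+|\nabla\psi|^2 .
\]
Choose $\beta$ holomorphic in $D$ with $|\beta|=e^\psi$, and write the form $e^{-L/2}\alpha/\beta$ as $a(z)\,d\overline z$. Since $|dw/dz|=|\nabla y|$ and $|\beta'/\beta|=|\nabla\psi|$, we get from \eqref{eq:hyp} that
\[
|a|^2+|\partial_za|\leq C\bigl(|\nabla y|^2+|\nabla y||\nabla\psi|\bigr)\leq C\Delta\varphi .
\]
Apply Lemma \ref{lem:wolff} of the appendix on $\{y<L-1\}$, and multiply the solution by $e^{L/2}\beta$. This gives a smooth $q_1$ on that domain with
\[
\db q_1=\alpha,\qquad|q_1|\leq CL^2e^{L/2}\rho_L .
\]

Next we solve in the half-plane. Let $\theta_L=\theta(y-L+4)$. The form $\alpha_1=\alpha-\db(\theta_Lq_1)$ is supported in $y\geq L-3$, and $|\alpha_1|\leq CL^2\rho_Le^{y/2}$. Define the periodic function
\[
q_2(w)=\frac1\pi\iint_{y'>0}\alpha_1(w')\frac{N(w-w')}{w-w'}\,dx'dy',\qquad N(w)=e^{-3iw/4}\Bigl(\frac{\sin(w/32)}{w/32}\Bigr)^4 .
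\]
As $N$ is entire and $N(0)=1$, we have $\db q_2=\alpha_1$. For $y,y'\geq0$,
\[
e^{y'/2}|N(w-w')|\leq\frac{Ce^{7y/8-y'/8}}{(1+|w-w'|)^4},\qquad\rho_L(x')\leq C\rho_L(x)(1+|x-x'|)^2 .
\]
Hence $|q_2|\leq CL^2e^{-L/8}\rho_Le^{7y/8}$.

Finally, put $q=\theta_Lq_1+(1-\theta(y))q_2$. Then $\alpha-\db q=q_2\,\db\theta(y)$. This form is supported in $1\leq y\leq2$, and $q_2$ is holomorphic for $y<L-3$. By Cauchy's estimates, the form and its $w$-derivative are at most $CL^2e^{-L/8}\rho_L$ in modulus. A large $L$ completes the proof.
\end{proof}

\subsection{Trial functions and the proof of Theorem \ref{thm:uniform}}

Let $\eta=1-\theta(r)$. This function of $x$ vanishes near the corners. Its first two derivatives are bounded by an absolute constant, since $\eta=0$ on every side shorter than $4$. For a $2\pi n$-periodic function $b$ which is bounded and holomorphic in $y<5/2$, we put
\[
b^\sharp=\eta\,(b+b\circ\sigma)\ \text{ on }\E,\qquad\|b\|_*=\sup_{r(x)\leq2,\ y\leq2}\bigl(|b|+|b'|\bigr)e^{-|y|/2}.
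\]

\begin{lemma}\label{lem:reflect}
For all such $b$ and all $g\in\cG$,
\[
\Bigl|\int_\E b^\sharp\,d\nu_g-\int_0^{2\pi n}b\,g\,e^{ix}\,dx\Bigr|\leq C\|b\|_*\int_\E\rho\,d|\nu_g| .
\]
\end{lemma}

\begin{proof}
For $y\geq0$, let
\begin{equation}\label{eq:tilde}
\tilde b(w)=\eta(x)b(\sigma w)-(1-\eta(x))\theta(y)b(w).
\end{equation}
The difference in the lemma is $\int_0^{2\pi n}\tilde bge^{ix}dx=2i\iint_\Pi(\db\tilde b)ge^{iw}dx\,dy$. For $y<1$, the function $b+\tilde b=\eta\,(b+b\circ\sigma)$ is invariant under $\sigma$ and vanishes near the corners, so it is a smooth function of $z$. Thus $\db\tilde b$ is a smooth form on $\bbC$. It is supported in $r\leq2$, and $\|\db\tilde b\|\leq C\|b\|_*$. Now use \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:mass}
There are positive constants $R_0$, $C$ and $\delta_0$ such that for $R\geq R_0$ and $g\in\cG$,
\[
2\pi n\exp\bigl(-C\min\{1,Rm/n\}\bigr)+\delta_0\int_\E\bigl(\rho+\one_{\{r\leq R\}}\bigr)\,d|\nu_g|\leq2\|\nu_g\| .
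\]
\end{lemma}

\begin{proof}
Let $R\geq1$, and let $A\subset\R$ be the set of points within distance $2R$ of a corner. Let $u$ be the periodic convolution of $\one_A$ with the Fej\'er kernel
\[
\frac{\sin^2(x/2)}{2\pi n^2\sin^2(x/2n)} .
\]
This kernel has mass one per period. It is at least $2\sin^2(x/2)/(\pi x^2)$ everywhere, and at most $\pi/(2x^2)$ for $|x|\leq\pi n$. So $u$ is a trigonometric polynomial in $x/n$ of degree less than $n$, and for some absolute $\delta_1>0$,
\[
\delta_1\bigl(\rho+\one_{\{r\leq R\}}\bigr)\leq u\leq1,\qquad u\geq1-\pi/R\ \text{ within distance $R$ of a corner.}
\]
The mean value $\overline u$ of $u$ is at most $\min\{1,3Rm/n\}$.

Let $0<\delta\leq1/2$. By the Fej\'er--Riesz theorem, $1-(1-\delta)u=|B|^2$ on $\R$, where $B$ is a polynomial in $e^{iw/n}$ of degree less than $n$ whose constant term $B_0$ is the geometric mean of $|B|$. Since $1-(1-\delta)u\geq\delta^u$, we have $B_0\geq\delta^{\overline u/2}$.

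Take $b=e^{-iw}B$. On $\R$ we have $|b|\leq1-u/4$, so Lemma \ref{lem:reflect} gives
\begin{equation}\label{eq:absorb}
2\pi nB_0\leq2\|\nu_g\|-\frac{\delta_1}2\int\bigl(\rho+\one_{\{r\leq R\}}\bigr)d|\nu_g|+C\|b\|_*\int\rho\,d|\nu_g| .
\end{equation}
The function $b$ is entire with $|b|\leq\max\{1,e^y\}$, and $|b|^2\leq\delta+\pi/R$ at real points within distance $R$ of a corner. Translate that corner to $0$. The entire functions bounded by $\max\{1,e^y\}$ form a normal family, so $b$ and $b'$ tend to $0$ locally uniformly as $\delta+1/R\to0$, uniformly in $\E$, $n$ and the corner. For large negative $y$, the factor $e^{-|y|/2}$ is small while $b$ and $b'$ are bounded. Hence $\|b\|_*\to0$ uniformly. We can therefore fix $\delta$ and $R_0$ so that $C\|b\|_*\leq\delta_1/4$ in \eqref{eq:absorb} for all $R\geq R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $m=2$, then $\cW_n=2$. Otherwise $m\leq3(m-2)$. Lemmas \ref{lem:dual} and \ref{lem:mass} with $R=R_0$ give
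\[
\cW_n(\E)\leq2\exp\bigl(C\min\{1,m/n\}\bigr).
\]
By \eqref{eq:Delta} and \eqref{eq:lower}, we also have $2/\cW_n(\E)\leq1+Cm/n$. Together with $\cW_n\geq1$, this proves the theorem.
\end{proof}

\section{Branch points and the second term}\label{sec:two}

The set $\E$ is now fixed. Constants may depend on $\E$, but not on $n$ or on the parameter $R$ used below. By Theorem \ref{thm:uniform}, we know that $\Delta_n=O(1)$.

\subsection{Rescaling at a vertex}

Let $v$ be a vertex of degree $d$, and let $x_j$ be a corner belonging to its $j$th sector. Integrating \eqref{eq:qd}, we find a conformal coordinate $\zeta_v$ near $v$, independent of $n$, such that $\zeta=n^{2/d}\zeta_v(z)$ satisfies
\[
\xi^2=\zeta^d,\qquad\text{where }\xi=w-x_j\text{ in the $j$th sector.}
\]
In the variable $\zeta$, the tree becomes $\Sigma_d$ in discs that exhaust the plane as $n\to\infty$. The $j$th sector becomes $2\pi j/d<\arg\zeta<2\pi(j+1)/d$, and there $\Phi^n=c_j(v)^ne^{-i\xi}$. Hence $F=f_{c(v)^n}$ near $v$.

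Along the $j$th edge from $v$ we have $2-|F|^2=-2\Re(\omega e^{2is})$, where $\omega=(c_{j-1}(v)\overline{c_j(v)})^n$. If the edge has length $\ell$, the integral of this function is $\Im\omega+\Im\overline{\omega e^{2i\ell}}$. The number $\overline{\omega e^{2i\ell}}$ is the value of $\omega$ belonging to the other end of the edge. So for any bounded function $T$ on $\E$,
\begin{equation}\label{eq:split}
\int_\E\bigl(2-\Re T\overline F\bigr)ds=\sum_v\sum_j\Im\Bigl[\bigl(c_{j-1}(v)\overline{c_j(v)}\bigr)^n\Bigr]-\Re\int_\E(T-F)\overline F\,ds .
\end{equation}

We next check that Definition \ref{def:kappa} makes sense. Let $f$ be admissible for $c$. On a ray of $\Sigma_d$, write $f_c=2\gamma\cos t$ with $t=s+\text{const}$ and $|\gamma|=1$. The function $h=\overline\gamma f-2\cos t$ is holomorphic in the half-plane $\Re s>0$ and bounded there by $4e^{|\Im t|}$. Its translates form a normal family, and $h$ is square integrable on the ray. Hence
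\begin{equation}\label{eq:decay}
h(\,\cdot+R)\to0\quad\text{locally uniformly as }R\to+\infty .
\end{equation}
Apply \eqref{eq:q1} to $h$ with $t_1$ fixed. By dominated convergence, $\mathcal R(t_2)\to0$ as $t_2\to\infty$, and the terms $-(-1)^k\Re h(k\pi)$ are non-negative. So the limit in \eqref{eq:J} exists, and $-Cd\leq J_c(f)\leq\infty$.

In the next two subsections, $n\to\infty$ along a sequence for which
\begin{equation}\label{eq:seq}
c(v)^n\to c^v\quad\text{for every vertex }v .
\end{equation}
We shall prove that along this sequence
\begin{equation}\label{eq:goal}
\Delta_n\to\pi\sum_v\kappa_{d(v)}(c^v).
\end{equation}

\subsection{The lower bound}

The following estimate ensures that rescaled limits of $P_n$ are admissible.

\begin{lemma}\label{lem:L2}
We have $\int_\E|P_n-F|^2\,ds=O(1)$.
\end{lemma}

\begin{proof}
On each edge, write the function in \eqref{eq:h} as $h=h_1+ih_2$, where $h_1$ and $h_2$ are holomorphic in the strip and real on the edge. Both are bounded by $4e^{|\Im t|}$. By \eqref{eq:lower}, $\sum\eps_k=O(1)$. Since $|P_n|\leq2$,
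\[
|h_1(k\pi)|=\eps_k\leq4,\qquad h_2(k\pi)^2\leq4-(2-\eps_k)^2\leq4\eps_k .
\]
The function $2-(-1)^k(2\cos t+h_1(t))$ is non-negative on $[k\pi-1,k\pi+1]$ and equals $\eps_k$ at $k\pi$. Its second derivative is bounded there, by Cauchy's estimates. Hence $h_1'(k\pi)^2\leq C\eps_k$, and so $|(h_1^2)''(k\pi)|\leq C\eps_k$. Formulas \eqref{eq:q2} and \eqref{eq:q3} now show that on each edge
\begin{equation}\label{eq:three}
\int h_1^2\cos2t\,dt=O(1),\qquad\int h_1^2\,dt=O(1),\qquad\int h_2^2\,(1+2\cos2t)\,dt=O(1).
\end{equation}

One more relation is needed, and it is global. On the two sides over an edge, $(P_n-F)e^{ix}$ equals $he^{it}$ and $he^{-it}$. Thus, with $A=P_ne^{iw}-1$,
\[
\sum_{\text{edges}}\int2h^2\cos2t\,dt=\int_0^{2\pi n}\bigl(A-e^{i(x-\sigma x)}\bigr)^2dx .
\]
The function $A$ is holomorphic on $\Pi$ with $|A|\leq3$, so $\int_0^{2\pi n}A^2dx=2\pi n(2/\cW_n-1)^2=O(1)$. On each side, $e^{i(x-\sigma x)}$ is a unimodular multiple of $e^{2ix}$. The integrals of $Ae^{2ix}$ and $e^{4ix}$ over a side are $O(1)$, as one sees by moving the path to the two vertical half-lines above its ends. Taking real parts, we get
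\[
\sum_{\text{edges}}\int(h_1^2-h_2^2)\cos2t\,dt=O(1).
\]
Combined with \eqref{eq:three}, this gives $\sum\int h_2^2\,dt=O(1)$.
\end{proof}

Pass to a subsequence along which $\Delta_n$ tends to its lower limit. In the coordinate $\zeta$ at $v$ we have $|P_n|\leq2\exp|\Im\zeta^{d/2}|$. Along a further subsequence, $P_n$ therefore converges locally uniformly to an entire function $f_v$, for each $v$. By Lemma \ref{lem:L2} and Fatou's lemma, $f_v$ is admissible for $c^v$.

Fix a large $R$. On each edge, choose $t_1,t_2\in\pi/2+\pi\Z$ at distances between $R$ and $R+\pi$ from the two ends. Since $\eps_k\geq0$, formula \eqref{eq:q1} gives
\[
-\Re\int_{t_1}^{t_2}(P_n-F)\overline F\,dt\geq-|\mathcal R(t_1)|-|\mathcal R(t_2)| .
\]
Let first $n\to\infty$ and then $R\to\infty$. The right-hand side tends to $0$, by dominated convergence and \eqref{eq:decay} for the functions $f_v$. So do the integrals over the pieces between distance $R$ and the points $t_1,t_2$. Using \eqref{eq:split} with $T=P_n$, we conclude that
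\begin{equation}\label{eq:liminf}
\liminf\Delta_n\geq\sum_vJ_{c^v}(f_v)\geq\pi\sum_v\kappa_{d(v)}(c^v).
\end{equation}
In particular, all the numbers $\kappa_{d(v)}(c^v)$ are finite.

\subsection{The upper bound}

We shall patch admissible functions into $F$ and test the result against an almost optimal dual measure. By Lemma \ref{lem:dual}, we can choose $g=g_n\in\cG$ such that $\nu=\nu_g$ satisfies
\begin{equation}\label{eq:nu}
2\|\nu\|\leq2\pi n-\Delta_n+1/n .
\end{equation}
Lemma \ref{lem:mass} shows that $\int\rho\,d|\nu|\leq C$ and that $|\nu|(\{r\leq R\})\leq CR$ for $R\geq R_0$. Summing over dyadic ranges of $r$, we obtain
\begin{equation}\label{eq:mass}
\int_\E\frac{d|\nu|}{(R+r)^2}\leq\frac CR,\qquad R\geq R_0 .
\end{equation}
Write $d\nu=\omega\,d|\nu|$ with $|\omega|=1$. Lemma \ref{lem:reflect} with $b=e^{-iw}$, together with $1-\eta\leq5\rho$, gives $\int F\,d\nu=2\pi n+O(1)$. Therefore $\int(2-\Re F\omega)\,d|\nu|\leq C$. Since $(\Im a)^2\leq2(1-\Re a)$ when $|a|=1$, it follows that
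\begin{equation}\label{eq:excess}
\int_\E\Bigl(\bigl(\Im\omega e^{-ix}\bigr)^2+\bigl(\Im\omega e^{-i\sigma x}\bigr)^2\Bigr)d|\nu|\leq C .
\end{equation}

\begin{lemma}\label{lem:g}
Let $R\geq R_0$ and $n\geq3R$. If $w_0=x_0+iy_0$ lies within distance $3R$ of a corner and $y_0\geq3$, then
\[
|g(w_0)-1|\leq CR^{3/2}y_0^{-2}.
\]
\end{lemma}

\begin{proof}
With $\tau=e^{-i(w-w_0)/n}$, let
\[
p(w)=\frac1n\sum_{j\geq1}\tau^j=\frac\tau{n(1-\tau)},\qquad p_1(w)=\frac1n\sum_{j=1}^n\Bigl(1-\frac jn\Bigr)\tau^j=p(w)-\frac{\tau(1-\tau^n)}{n^2(1-\tau)^2}.
\]
For real $w=x$,
\[
\frac1{n|1-\tau|}\leq\frac C{y_0+\operatorname{dist}(x-x_0,2\pi n\Z)}\leq C\Lambda(x),\qquad\Lambda:=\frac R{y_0(R+r)} .
\]
Hence $|p|\leq C\Lambda$ and $|p-p_1|\leq C\Lambda^2$ on $\R$. By \eqref{eq:mass}, $\int\Lambda^2d|\nu|\leq CR/y_0^2$.

Choose $|\gamma|=1$ with $\gamma(g(w_0)-1)\geq0$, and put
\[
b(w)=e^{-iw}\Bigl(\gamma p(w)-\overline{\gamma p_1(\overline w)}\Bigr).
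\]
Summing the moduli of the terms shows that $|b|\leq C/y_0$ for $y<5/2$, so $\|b\|_*\leq C/y_0$. The function $\overline{p_1(\overline w)}$ is a polynomial in $e^{iw/n}$ without constant term. Thus
\[
\int_0^{2\pi n}bge^{ix}dx=\gamma\int_0^{2\pi n}pg\,dx=2\pi|g(w_0)-1| .
\]
On $\R$ we have $b=2ie^{-ix}\Im(\gamma p)+O(\Lambda^2)$, and so
\[
\Re(b^\sharp\omega)\leq C\Lambda\bigl(|\Im\omega e^{-ix}|+|\Im\omega e^{-i\sigma x}|\bigr)+C\Lambda^2 .
\]
Lemma \ref{lem:reflect}, the Cauchy--Schwarz inequality and \eqref{eq:excess} now give
\[
|g(w_0)-1|\leq C\bigl(R^{1/2}/y_0+R/y_0^2+1/y_0\bigr).
\]
As $y_0\leq3R$, the lemma follows.
\end{proof}

For each vertex $v$, let $f_v$ be any function that is admissible for $c^v$ and has $J_{c^v}(f_v)<\infty$. In the $j$th sector, $f_ve^{i\xi}-c^v_j$ is a bounded holomorphic function of $\xi$ in the upper half-plane. Its boundary function is the sum of an $L^2$ function and constant multiples of $e^{2i\xi}\one_{\{\pm\xi>0\}}$. The Poisson integral of the former is $o(y^{-1/2})$ as $y\to\infty$, uniformly in $\Re\xi$. Those of the latter are $O(1/y)$, by partial integration. Hence
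\begin{equation}\label{eq:poisson}
|f_ve^{i\xi}-c_j^v|+e^{-2y}\leq\eps(y)\,y^{-1/2},\qquad y\geq3,
\end{equation}
for a bounded function $\eps$ with $\eps(y)\to0$ as $y\to\infty$.

We use the almost holomorphic cut-off function
\[
\chi(x+iy)=\theta(|y|)\sum_{k=0}^4\frac{(iy)^k}{k!}\frac{d^k}{dx^k}\theta(|x|).
\]
It is even, equals $1$ for $|x|,|y|\leq1$, and vanishes for $|x+iy|\geq3$. It also satisfies $|\db\chi|\leq Cy^4$ and $|\partial\db\chi|\leq C|y|^3$. Being even and constant near $0$, it defines a smooth function $\chi_v=\chi(\xi/R)$ of $z$ near $v$, which we extend by zero. Here $R\geq\max\{R_0,5\}$ is fixed, and $n$ is so large that the $\chi_v$ have disjoint supports.

Let $\widehat F=b+\tilde b$, where $b=e^{-iw}$ and $\tilde b$ is given by \eqref{eq:tilde}. This is a smooth function on $\bbC$. It equals $\eta F$ on $\E$, and $|\widehat Fe^{iw}-1|\leq e^{-2y}$ for $y\geq2$. Define
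\[
T=\widehat F+\sum_v\chi_v\,(f_v-\widehat F).
\]
On $\E$ we have $\chi_v=\theta(s/R)$ near $v$, and $\sum\chi_v=1$ wherever $\eta\neq1$. So $T=F+\sum\chi_v(f_v-F)$ on $\E$. This is a convex combination, whence $|T|\leq2$ on $\E$. By \eqref{eq:nu},
\begin{equation}\label{eq:test}
\Delta_n-\frac1n\leq2\pi n-\Re\int_\E T\,d\nu=\int_\E\bigl(2-\Re T\overline F\bigr)ds-\Re\int_\E T\,d(\nu-\nu_1).
\end{equation}
Let first $n\to\infty$ and then $R\to\infty$. The function $\theta(s/R)$ is an average of the functions $\one_{\{s<R'\}}$ with $R\leq R'\leq2R$. By \eqref{eq:split}, the first term on the right of \eqref{eq:test} therefore tends to $\sum_vJ_{c^v}(f_v)$.

We claim that the second term tends to $0$. Since $Te^{iw}$ is bounded and $g\to1$ as $y\to\infty$, Stokes' formula gives
\begin{equation}\label{eq:stokes}
\int_\E T\,d(\nu-\nu_1)=2i\iint_\Pi(\db T)\,(g-1)\,e^{iw}\,dx\,dy .
\end{equation}
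With $\alpha=\sum_v(f_v-\widehat F)\db\chi_v$, we split $\db T$ into three smooth forms,
\[
\db T=\Bigl(1-\sum_v\chi_v\Bigr)\db\widehat F+\theta(y-2)\,\alpha+\bigl(1-\theta(y-2)\bigr)\alpha .
\]
The first is supported in $\{r\leq2,\ y\geq R\}$, where it and its $w$-derivative are $O(e^{-y})$. Its norm is thus $O(e^{-R})$. The second is supported in $\{r\leq3R,\ y\leq4\}$, where it and its $w$-derivative are $O(R^{-5})$. Its norm is thus $O(R^{-3})$. By \eqref{eq:pair}, applied to both $g$ and $1$, these two forms contribute $O(R^{-3})$ to \eqref{eq:stokes}.

The third form is supported where $|\xi|\leq3R$ and $y\geq3$. There $|\db\chi_v|\leq Cy^4R^{-5}$, and by \eqref{eq:poisson},
\[
|(f_v-\widehat F)e^{iw}|\leq\eps(y)y^{-1/2}+|c_j(v)^n-c_j^v| .
\]
By Lemma \ref{lem:g} and \eqref{eq:seq}, the upper limit as $n\to\infty$ of the modulus of its contribution is at most
\[
CR\int_3^{3R}\frac{y^4}{R^5}\cdot\frac{\eps(y)}{y^{1/2}}\cdot\frac{R^{3/2}}{y^2}\,dy=\frac C{R^{5/2}}\int_3^{3R}\eps(y)\,y^{3/2}\,dy .
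\]
This tends to $0$ as $R\to\infty$, which proves the claim.

Thus $\limsup\Delta_n\leq\sum_vJ_{c^v}(f_v)$. Taking the infimum over the $f_v$ and recalling \eqref{eq:liminf}, we obtain \eqref{eq:goal}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
The function $\kappa_1$ is constant, and \eqref{eq:goal} for a segment shows that $\kappa_1=0$. So the endpoints may be dropped from the sum.

Let $\Gamma$ be the compact group generated by $(c(v))_v$, and let $\kappa=\sum_v\kappa_{d(v)}$ on $\Gamma$. Every point of $\Gamma$ is a limit as in \eqref{eq:seq}, so $\kappa$ is finite. Suppose that $\gamma_i\to\gamma$ in $\Gamma$. By \eqref{eq:goal}, we can choose $n_i\geq i$ such that $(c(v)^{n_i})_v$ is within $1/i$ of $\gamma_i$ and $|\Delta_{n_i}-\pi\kappa(\gamma_i)|<1/i$. Applying \eqref{eq:goal} to the sequence $n_i$ gives $\kappa(\gamma_i)\to\kappa(\gamma)$. Hence $\kappa$ is continuous.

By compactness of $\Gamma$, it follows from \eqref{eq:goal} that $\Delta_n-\pi\kappa\bigl((c(v)^n)_v\bigr)\to0$ along the full sequence. Since \eqref{eq:Delta} gives $\cW_n=2+\Delta_n/(\pi n)+O(n^{-2})$, we arrive at \eqref{eq:two}.
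\end{proof}

\section{Star graphs and sharpness}\label{sec:star}

\subsection{Symmetric stars}

We combine the comb representation of real extremal polynomials (see \cite{EY}) with Dirichlet's principle.

\begin{proof}[Proof of Theorem \ref{thm:star}]
Write $n/m=k+\lambda$ and $W=\cW_n(\Sm_m)$. We have $\Cap(\Sm_m)=1$, and by symmetry $T_n^{\Sm_m}(z)=z^{m\lambda}Q(z^m)$. Here $Q$ is the monic polynomial of degree $k$ that minimises $\max_{[0,4]}x^\lambda|Q(x)|$, and the minimum is $W$. If $\lambda=0$ then $W=2$, so assume that $\lambda>0$.

The function $x^\lambda Q$ alternates at $k+1$ points of $(0,4]$, so $Q$ has $k$ simple zeros in $(0,4)$. As $x^\lambda Q$ has at most $k$ positive critical points, the alternation points are these critical points and $x=4$. Put $H=\pi(k+\lambda)$. By the Schwarz--Christoffel formula,
\[
X+iY=\log\bigl(x^\lambda Q(x)/W\bigr)
\]
maps the upper half-plane conformally onto the strip $0<Y<H$, slit along the half-lines
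\[
\ell_j=\{X\leq0,\ Y=j\pi\},\qquad j=0,\dots,k .
\]
The interval $(0,4]$ corresponds to these half-lines, and $\ell_0$ lies on the boundary of the strip.

Consider real functions $u$ on the strip that have finite Dirichlet integral and vanish on all $\ell_j$, and put
\[
I(u)=2\int_0^Hu(0,Y)\,dY-\iint|\nabla u|^2\,dX\,dY .
\]
We claim that
\begin{equation}\label{eq:dirichlet}
\max_uI(u)=H\log W .
\end{equation}
The function $V=(k+\lambda)G_{[0,4]}(x)$ is harmonic in the slit strip. It vanishes on the $\ell_j$ and has zero normal derivative on the rest of the boundary. Up to errors that are exponentially small together with their gradients, it equals $0$ as $X\to-\infty$ and $X+\log W$ as $X\to+\infty$. Let $u_0=V-\max\{X,0\}$. Green's formula gives $\iint\nabla u_0\cdot\nabla u=\int_0^Hu(0,Y)\,dY$ for every competitor $u$. So $u_0$ is the maximiser, and $I(u_0)=\int_0^Hu_0(0,Y)\,dY$. For $X\geq0$, the integral of $u_0$ over a vertical section is an affine function of $X$ with limit $H\log W$. This proves \eqref{eq:dirichlet}.

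Next let $V_*=G_{[-1,1]}(e^{X+iY})$ and $u_*=V_*-\max\{X,0\}$. These functions vanish on every $\ell_j$, and $V_*=X+\log2+o(1)$ as $X\to+\infty$. For $Y\notin\pi\Z$ and $M\to\infty$,
\[
\int_{-\infty}^M|\nabla V_*|^2dX=\int_{-\infty}^M\frac{e^{2X}\,dX}{|e^{2X+2iY}-1|}=M-\log|\sin Y|+o(1).
\]
Therefore
\[
2u_*(0,Y)-\int_\R|\nabla u_*|^2dX=\lim_{M\to\infty}\Bigl(2V_*(M,Y)-M-\int_{-\infty}^M|\nabla V_*|^2dX\Bigr)=\log|4\sin Y| .
\]
So $H\log W\geq I(u_*)=\int_0^H\log|4\sin Y|\,dY$. Since $\log|2\sin Y|$ has mean zero over a period, this is the lower bound.

For the upper bound, cut the strip along the lines $Y=j\pi$ and maximise over each piece separately. On each of the $k$ pieces of height $\pi$, the proof of \eqref{eq:dirichlet} applies with $V_*$ in place of $V$ and gives the maximum $\pi\log2$. The top piece is the case $k=0$ of \eqref{eq:dirichlet}, where $W=4^\lambda$. Hence $H\log W\leq k\pi\log2+2\pi\lambda^2\log2$. Subtracting $H\log2$ gives the result.
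\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $c_j(v)/c_{j-1}(v)=e^{2\pi i\omega_j(v)}$, where $\omega_j(v)$ is the equilibrium measure of the component of $\E\setminus\{v\}$ between these two sectors. Let $N$ be the number of edges. There are $\sum_v(d(v)-1)=N-1$ numbers $\omega_j(v)$ with $1\leq j<d(v)$, and $\sum_j\omega_j(v)=1$ at each vertex. The measure of an edge from $v$ to $v'$ has the form $\omega_j(v)+\omega_{j'}(v')-1$. So these $N-1$ numbers and $1$ span a space of dimension $N$ over $\mathbb Q$, and they are rationally independent.

By Kronecker's theorem and Theorem \ref{thm:two}, the limit points of $n(\cW_n-2)$ form the range of the continuous function $\sum_v\kappa_{d(v)}$ on the full torus of ratios. This range is a compact interval. For $d\geq3$, Theorems \ref{thm:two} and \ref{thm:star} applied to $\Sm_d$ show that $\kappa_d<0$ when all ratios equal $e^{2\pi i/d}$, and that $\kappa_d>0$ when they all equal $e^{-2\pi i/d}$. Hence the interval contains numbers of both signs.
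\end{proof}

\subsection{An asymmetric star and the proof of Theorem \ref{thm:four}}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The function
\[
\Psi(u)=u\Bigl(1+\frac1u\Bigr)^{4/5}\Bigl(1-\frac{15}{8u}+\frac1{u^2}\Bigr)^{3/5},\qquad|u|>1,
\]
has three zeros on the unit circle, with exponents that add up to $2$. It is therefore starlike. It maps onto the complement of a set $\K$ of capacity $1$, which consists of three segments from $0$ with arguments $0$ and $\pm3\pi/5$. With $t=\cos^2(\vartheta/2)$,
\[
|\Psi(e^{i\vartheta})|=4t^{2/5}\,|t-31/32|^{3/5}.
\]
Maximising on either side of $t=31/32$, we find that the tips of $\K$ are $1/2$, $a$ and $\overline a$, where $a=\frac{31}{40}108^{1/5}e^{3\pi i/5}$.

Let $\E$ be the Chebotarev set of $\mathsf X=\{z:z^j+1/2\in\{a,\overline a\}\}$. The set $\{z:z^j+1/2\in\K\}$ contains $\mathsf X$ and has capacity $1$. It is connected because $1/2\in\K$. Hence $\Cap(\E)\leq1$.

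Let $P$ be monic of degree $2j-1$. Averaging $\omega P(\omega z)$ over the $j$th roots of unity $\omega$ does not increase the norm on $\mathsf X$, and it produces a polynomial $z^{j-1}(z^j+1/2-\beta)$ with $\beta\in\bbC$. Since $\max\{|a-\beta|,|\overline a-\beta|\}\geq\Im a$, we obtain
\[
\cW_{2j-1}(\E)\geq|a-1/2|^{1-1/j}\,\Im a .
\]
Now $|a-1/2|>2.183$ and $\Im a>1.880$, and the product of these bounds exceeds $4.104$. So the right-hand side is larger than $4.1$ for large $j$.
\end{proof}

\section{Outlook}\label{sec:outlook}

We have no closed formula for $\kappa_d$ when $d\geq3$. For this reason we have not been able to exclude that, for some exceptional tree, the sum in \eqref{eq:two} vanishes for every $n$. Theorem \ref{thm:star} and Corollary \ref{cor} rule this out for the stars $\Sm_m$ with $m\geq3$ and for branched trees with rationally independent edge measures. It remains open whether the segment is the only Chebotarev set with $\cW_n=2+o(1/n)$.

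We also do not know the best constant in Theorem \ref{thm:uniform}. Theorem \ref{thm:four} shows that the largest Widom factors do not come from symmetric stars, and the example given there has not been optimised.

\appendix
\section{Wolff's lemma}

We use the following theorem of Wolff, see \cite[Chapter VIII, Section 1]{Garnett}. Let $a$ be bounded and $C^1$ on $\D$, and suppose that $|a|^2\log(1/|z|)\,dA$ and $|\partial a|\log(1/|z|)\,dA$ are Carleson measures with norms $B_1$ and $B_2$. Then $\db q=a$ has a solution which is continuous on $\overline\D$ and satisfies $|q|\leq C(\sqrt{B_1}+B_2)$ on $\partial\D$, with $C$ absolute. Here is the conformally invariant form that was needed in Lemma \ref{lem:dbar}.

\begin{lemma}\label{lem:wolff}
Let $D$ be a Jordan domain with analytic boundary, and let $a$ be smooth on $\overline D$. Suppose that $\varphi$ is continuous on $\overline D$ and subharmonic in $D$, with $0\leq\varphi\leq M$ and
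\[
\bigl(|a|^2+|\partial a|\bigr)\,dA\leq\Delta\varphi
\]
as measures. Then $\db q=a$ has a smooth solution in $D$ with $|q|\leq C(1+M)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
The hypothesis is conformally invariant when $a$ is regarded as a $(0,1)$-form, so we may take $D=\D$. By the Riesz decomposition, the Green potential of $\Delta\varphi$ is at most $2\pi M$ at every point. At the origin, this bounds the total mass of $\log(1/|z|)\Delta\varphi$. In view of the inequality
\[
\log\Bigl|\frac{1-\overline{z_0}z}{z-z_0}\Bigr|\geq\frac{(1-|z_0|^2)(1-|z|^2)}{2|1-\overline{z_0}z|^2},
\]
it also shows that $(1-|z|^2)\Delta\varphi$ has Carleson norm at most $CM$. Hence the same holds for $\log(1/|z|)\Delta\varphi$.

Wolff's theorem now gives a solution with $|q|\leq C(1+M)$ on $\partial\D$, and $q$ is smooth in $\D$ because $a$ is. Since $|\Delta q|=4|\partial a|\leq4\Delta\varphi$, the function $\Re(\gamma q)+4\varphi$ is subharmonic whenever $|\gamma|=1$. The maximum principle extends the bound to $\D$.
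\end{proof}

\end{document}
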